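\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[mathscr]{eucal}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{ThmAlpha}{Theorem}
\renewcommand{\theThmAlpha}{\Alph{ThmAlpha}}
\swapnumbers
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Not}[equation]{Notation}
\newtheorem{Exa}[equation]{Example}
\newtheorem{Rem}[equation]{Remark}
\setlist[enumerate]{label=\textup{(\alph*)}}

\newcommand{\cat}[1]{\mathscr{#1}}
\newcommand{\cB}{\cat B}
\newcommand{\cC}{\cat C}
\newcommand{\cD}{\cat D}
\newcommand{\cG}{\cat G}
\newcommand{\cK}{\cat K}
\newcommand{\cM}{\cat M}
\newcommand{\cT}{\cat T}
\newcommand{\cO}{\mathcal O}
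\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\hC}{\widehat{\cat C}}
\newcommand{\hK}{\widehat{\cat K}}
\newcommand{\hY}{\widehat Y}
\newcommand{\fX}{\mathfrak X}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\unit}{\mathbf 1}
\newcommand{\dual}{\mathrm d}
\newcommand{\fine}{\mathrm{fine}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Idem}{Idem}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Der}{D}
\DeclareMathOperator{\Dqc}{D_{qc}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator*{\colim}{colim}
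\newcommand{\separ}{\begin{center}$*\ *\ *$\end{center}}

\title{The formal spectrum as a complete invariant of completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We strengthen the completion theorem of Heard and Nielsen for the formal spectrum of a tensor-triangulated category along a Thomason subset $Y$. When $Y$ is not closed their statement can fail, and the topology of $Y$ has to be refined. With this refinement, and with no noetherian hypothesis, the formal spectrum is a locally $2$-ringed space which depends only on the completion and recovers it, together with all tensor functors between completions. For closed $Y$ we characterize the formal spectrum by a universal property that makes sense for every stable homotopy theory, and we use this to reconstruct all quasi-compact and quasi-separated formal schemes.
\end{abstract}

\maketitle
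\tableofcontents

\section{Introduction}

Let $\cK$ be a $2$-ring, let $\cC=\Ind(\cK)$, and let $Y$ be a Thomason subset of the Balmer spectrum $\Spc(\cK)$. From such a \emph{pair} $(\cK,Y)$, Heard and Nielsen \cite{HN} build a Dirac ringed space $\Spf(\cK,Y)$. It consists of $Y$, with the subspace topology, and a completed version of Balmer's structure sheaf. Write $\hC_Y$ for the completion of $\cC$ along $Y$, write $\hK$ for its dualizable objects and $\varphi\colon\Spc(\hK)\to\Spc(\cK)$ for the induced map, and put $\hY=\varphi^{-1}(Y)$. The completion theorem \cite[Theorem~A]{HN} asserts that the natural morphism of Dirac ringed spaces
\begin{equation}\label{eq:HN}
\Spf(\hK,\hY)\longrightarrow\Spf(\cK,Y)
\end{equation}
is an isomorphism. For noetherian $\Spc(\cK)$, Heard and Nielsen also lift the structure sheaf to a sheaf of categories \cite[Theorem~B]{HN}. They expect the noetherian hypothesis to be superfluous, and they ask whether the stalks of $\Spf(\cK,Y)$ are always local \cite[Section~5]{HN}.

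In formal algebraic geometry more is true than invariance under completion: affine formal schemes are anti-equivalent to complete rings. Our aim is to prove the tensor-triangular statement of this strength, for all pairs.

A correction is needed first. The proof of \cite[Theorem~A]{HN} quotes a theorem of Balmer and Sanders \cite[Theorem~4.6]{BS} as saying that $\hY\to Y$ is a homeomorphism. This map is a continuous bijection, which is how that theorem is summarized in the introductions of \cite{BS} and \cite{BKV}, but its inverse need not be continuous. Take $\cK=\Perf(\bbZ)$ and let $Y$ be the set of closed points. Then $Y$ has the cofinite topology, whereas the idempotents of $\prod_p\bbZ_p$ make $\hY$ discrete; see Example~\ref{exa:Z}. The problem does not arise for closed $Y$, so it does not affect the examples computed in \cite{HN}.

The remedy is to topologize $Y$ as one does an ind-scheme. We call $V\subseteq Y$ \emph{fine open} if $V\cap\supp(a)$ is open in $\supp(a)$ for every $a\in\cK$ supported in $Y$, and we denote the resulting space by $Y^{\fine}$. For closed $Y$ this is the subspace topology.

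\begin{ThmAlpha}[Theorems~\ref{thm:sheaf}, \ref{thm:local}, \ref{thm:invariance} and~\ref{thm:ff}]\label{thm:A}
Let $(\cK,Y)$ be any pair.
\begin{enumerate}
\item There is a sheaf $\cO$ of stable homotopy theories on $Y^{\fine}$ with
\[
\cO(U\cap Y)\simeq\widehat{\cC(U)}_{U\cap Y}
\]
for every quasi-compact open $U\subseteq\Spc(\cK)$. Its dualizable objects define a locally $2$-ringed space $\Spf^{\fine}(\cK,Y)\coloneqq(Y^{\fine},\cO^{\dual})$, whose associated Dirac ringed space has local stalks.
\item Completion induces a homeomorphism $\hY^{\fine}\to Y^{\fine}$ which identifies the two sheaves of stable homotopy theories. In particular,
\[
\Spf^{\fine}(\hK,\hY)\xrightarrow{\ \sim\ }\Spf^{\fine}(\cK,Y).
\]
\item For any second pair $(\cK',Y')$ there is an equivalence
\[
\Map\bigl(\Spf^{\fine}(\cK',Y'),\Spf^{\fine}(\cK,Y)\bigr)\simeq\Map\bigl(\hC_Y,\hC'_{Y'}\bigr),
\]
compatible with composition, between morphisms of locally $2$-ringed spaces and colimit-preserving symmetric monoidal functors.
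\end{enumerate}
\end{ThmAlpha}

Thus two pairs have equivalent fine formal spectra if and only if they have equivalent completions. The functors in (c) are not required to preserve compact objects, and no continuity condition is placed on the maps of structure sheaves. When $Y$ and $Y'$ are the whole spectra, (c) is the full faithfulness theorem of Aoki, Barthel, Chedalavada, Schlank and Stevenson \cite{ABCSS}. Restricting the sheaf in (a) to the subspace topology removes the noetherian hypothesis from \cite[Theorem~B]{HN}.

Our second result describes the range in which the original formulation is valid. It also answers the question about stalks, positively for closed $Y$ and negatively in general.

\begin{ThmAlpha}[Proposition~\ref{prop:criterion} and Theorem~\ref{thm:sharp}]\label{thm:B}
The morphism \eqref{eq:HN} is an isomorphism if and only if every object of $\hK$ has closed support in the subspace $Y\subseteq\Spc(\cK)$. If $Y$ is closed, this holds and $\Spf(\cK,Y)$ is locally Dirac ringed. Conversely:
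\begin{enumerate}
\item If $\Spc(\cK)$ is homeomorphic to a scheme of finite type over $\bbZ$ or over a field, then \eqref{eq:HN} is an isomorphism only when $Y$ is closed.
\item If $\cK=\Perf(X)$, with $X$ of finite type over $\bbZ$ or over a countable field, then $\Spf(\cK,Y)$ is locally Dirac ringed only when $Y$ is closed.
\end{enumerate}
\end{ThmAlpha}

\separ

Theorem~\ref{thm:A} suggests constructing the formal spectrum from $\hC_Y$ alone. This can be done for every stable homotopy theory, with no assumption of compact generation or rigidity. By a \emph{local space} we mean a topological space with a sheaf of stable homotopy theories whose dualizable objects make it locally $2$-ringed.

\begin{ThmAlpha}[Theorems~\ref{thm:adjunction}, \ref{thm:comparison} and~\ref{thm:affine}]\label{thm:C}
The global sections functor from local spaces to $\CAlg(\Pr^L_{\mathrm{st}})^{\op}$ has a fully faithful right adjoint $\cT\mapsto\Spf(\cT)$.
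\begin{enumerate}
\item If $Y$ is closed, then $\Spf(\hC_Y)\simeq(Y,\cO)$. In general $Y$ is a dense subset of $\Spf(\hC_Y)$, and it is the whole space exactly when $Y$ is closed.
\item A local space has the form $\Spf(\cT)$ if and only if it is quasi-compact, quasi-separated, and locally of this form.
\end{enumerate}
\end{ThmAlpha}

The adjunction is modeled on that of \cite{ABCSS} for small categories, and (b) is the formal counterpart of Chedalavada's affineness criterion for rigid $2$-schemes \cite{Che}. Like the smashing spectrum \cite{BKS,Aok}, the space $\Spf(\cT)$ is built from idempotent algebras. We use only those obtained by repeatedly killing dualizable objects, and we regard them as open sets.

The freedom from compact generation is useful for formal schemes. Completions of noetherian schemes are reconstructed in \cite[Theorem~E]{HN}. Matsukawa \cite[Theorem~4.10]{Mat} reconstructs, from torsion complexes, the quasi-compact and quasi-separated formal schemes whose ideals of definition are locally generated by weakly proregular sequences. Using quasi-coherent complexes on the underlying ind-scheme, we need no condition on the ideals of definition, not even finite generation.

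\begin{ThmAlpha}[Theorem~\ref{thm:formal-schemes}]\label{thm:D}
For every quasi-compact and quasi-separated formal scheme $\fX$, the space $\Spf(\Dqc(\fX))$ with the sheaf of rings $\pi_0\End(\unit)$ is isomorphic to $\fX$ as a locally ringed space.
\end{ThmAlpha}

\medskip
\noindent\textbf{Organization of the paper.} Section~\ref{sec:prelim} collects background on localizations. The sheaf $\cO$ is constructed in Section~\ref{sec:sheaf}, and the proof of Theorem~\ref{thm:A} is finished in Section~\ref{sec:completion}. Section~\ref{sec:subspace} treats the subspace topology. The universal property is proved in Section~\ref{sec:intrinsic}, and Section~\ref{sec:global} contains the affineness criterion and its application to formal schemes.

\section{Localizations and completions}\label{sec:prelim}

The material of this section is standard. We include proofs where the usual references assume compact generation.

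\begin{Not}
As in \cite{HN}, a \emph{$2$-ring} is a small, idempotent-complete, rigid, stably symmetric monoidal $\infty$-category, and a \emph{stable homotopy theory} is an object $\cT$ of $\CAlg(\Pr^L_{\mathrm{st}})$. We write $\cT^c$ for the compact objects and $\cT^{\dual}$ for the $2$-ring of dualizable objects, so that $\Map(\Ind(\cK),\cT)\simeq\Map(\cK,\cT^{\dual})$. Limits of $2$-rings and of stable homotopy theories are computed on underlying $\infty$-categories, and $(-)^{\dual}$ preserves them. Mapping spectra are denoted by $\Hom$. A Dirac ring is a graded-commutative ring.
\end{Not}

\begin{Rem}\label{rem:balmer}
We use the following facts from \cite{Bal05}. The quasi-compact opens of the spectral space $\Spc(\cK)$ are the complements $U(c)$ of the supports $\supp(c)$, for $c\in\cK$. They satisfy $U(b\oplus c)=U(b)\cap U(c)$ and $U(b\otimes c)=U(b)\cup U(c)$. Thick ideals correspond to Thomason subsets via $Y\mapsto\cK_Y=\{a\mid\supp(a)\subseteq Y\}$.

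Let $\cZ(Y)$ be the directed set of supports of objects of $\cK_Y$. Its union is $Y$. By compactness of the constructible topology, a constructible or closed subset of $\Spc(\cK)$ contained in $Y$ lies in a member of $\cZ(Y)$. In particular, $Y$ is closed if and only if $Y\in\cZ(Y)$.
\end{Rem}

\begin{Rem}\label{rem:quotient}
Let $\langle E\rangle$ be the localizing ideal of $\cT$ generated by a set $E$ of objects. The quotient $\cT/\langle E\rangle$ is a stable homotopy theory. A morphism $\cT\to\cD$ factors through it if and only if it kills $E$, and the space of factorizations is then contractible \cite[Propositions~2.2.1.9 and~4.1.7.4]{HA}. Hence the quotients of $\cT$ form a poset, and diagrams of quotients under $\cT$ are automatically coherent.
\end{Rem}

\begin{Def}
An \emph{idempotent algebra} in $\cT$ is a map $\unit\to A$ whose fiber $e_A$ satisfies $e_A\otimes A=0$. Then $\Mod_A(\cT)\simeq\cT/\langle e_A\rangle$ is the full subcategory of objects killed by $e_A$ \cite[Section~4.8.2]{HA}. We write $A\le B$ if $e_B\otimes A=0$, and denote the resulting poset by $\Idem(\cT)$.
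\end{Def}

\begin{Lem}[cf.\ \cite{BF,Aok}]\label{lem:lattice}
The poset $\Idem(\cT)$ is a distributive lattice with top $\unit$, bottom $0$, meet $A\otimes B$ and join $A\vee B=A\times_{A\otimes B}B$. Morphisms of stable homotopy theories preserve this structure. Moreover $e_{A\vee B}\simeq e_A\otimes e_B$, and
\[
\Mod_{A\vee B}(\cT)\simeq\Mod_A(\cT)\times_{\Mod_{A\otimes B}(\cT)}\Mod_B(\cT).
\]
\end{Lem}

\begin{proof}
The fiber of $\unit\to A\times_{A\otimes B}B$ is $e_A\otimes e_B$. It kills $A$, $B$ and $A\otimes B$, so the pullback is an idempotent algebra above $A$ and $B$. It is the least one, since an object killing $A$ and $B$ kills the pullback. The description of the meet is clear, and distributivity and functoriality follow from exactness.

The comparison functor to the pullback of module categories has a right adjoint, which sends $(M,N,B\otimes M\simeq Q\simeq A\otimes N)$ to $M\times_QN$. The unit is an equivalence by the formula for $A\vee B$. The counit is one because $A\otimes(M\times_QN)\simeq M\times_QQ\simeq M$, and likewise for $B$.
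\end{proof}

\begin{Lem}\label{lem:fx}
For $x\in\cT^{\dual}$ there is a unique idempotent algebra $f_x$ whose modules are the objects killed by $x$, and $\Mod_{f_x}(\cT)\simeq\cT/\langle x\rangle$. Its formation commutes with morphisms of stable homotopy theories. We have $f_{x\oplus y}=f_x\otimes f_y$ and $f_{x\otimes y}=f_x\vee f_y$.
\end{Lem}

\begin{proof}
Let $u\colon\unit\to q$ be the cofiber of the evaluation $x^\vee\otimes x\to\unit$, and put $f_x=\colim_n q^{\otimes n}$, the colimit being taken along $u$. Morphisms preserve this construction. The evaluation splits after tensoring with $x$, so $x\otimes u=0$ and $x\otimes f_x=0$. The fiber $e_x$ of $\unit\to f_x$ lies in $\langle x\rangle$. These two properties give $\langle e_x\rangle=\langle x\rangle$. Hence $e_x$ and $x$ kill the same objects, among them $f_x$, and the first assertion follows.

The formula for sums is immediate. The algebra $f_x\vee f_y$ is killed by $x\otimes y$, and its fiber $e_x\otimes e_y$ lies in $\langle x\otimes y\rangle$. So it has the two properties above for $x\otimes y$.
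\end{proof}

\begin{Def}
We call $x\in\cT^{\dual}$ \emph{faithful} if $x\otimes-$ is conservative, that is, if $f_x=0$. By Lemma~\ref{lem:fx}, morphisms preserve faithful objects, and $\cT^\wedge_x\coloneqq\cT/\langle f_x\rangle$ is the universal stable homotopy theory under $\cT$ in which $x$ is faithful.
\end{Def}

\begin{Rem}\label{rem:hom}
The kernel of $\cT\to\cT^\wedge_x$ consists of the objects $N$ killed by $x$. If $z$ lies in the thick ideal of $\cT^{\dual}$ generated by $x$, then $\Hom(z,N)\simeq\Hom(\unit,z^\vee\otimes N)=0$ for all such $N$. Passing to $\cT^\wedge_x$ therefore does not change $\Hom(z,-)$.
\end{Rem}

\begin{Rem}\label{rem:completion}
Let $(\cK,Y)$ be a pair and $\cC=\Ind(\cK)$. The Balmer--Favi idempotent $f_Y$ is the colimit of the $f_a$ over $\supp(a)\in\cZ(Y)$, and we write $e_Y$ for the fiber of $\unit\to f_Y$. The $f_Y$-modules are the objects killed by $\cK_Y$, and the compact objects killed by $f_Y$ are those of $\cK_Y$. The completion is $\hC_Y=\cC/\langle f_Y\rangle$. Under the equivalence between complete and torsion objects, $\cC\to\hC_Y$ becomes the restriction functor
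\[
\Fun^{\mathrm{ex}}(\cK^{\op},\Sp)\longrightarrow\Fun^{\mathrm{ex}}(\cK_Y^{\op},\Sp).
\]
In particular, $\hC_Y$ is compactly generated and completion restricts to an equivalence $\cK_Y\simeq(\hC_Y)^c$. See \cite[Theorem~3.3.5]{HPS} and \cite[Section~3]{BS}.

For $U=U(c)$, the quotient $\cC(U)=\cC/\langle c\rangle$ is the Ind-completion of a $2$-ring $\cK(U)$ with spectrum $U$. For every $z\in\cK(U)$, the object $z\oplus\Sigma z$ comes from $\cK$. See \cite[Theorem~2.1]{Nee} and \cite[Section~3]{Bal05}.
\end{Rem}

The following recognition principle underlies the proof of \cite[Theorem~A]{HN}; see also \cite{NPR,Ram}.

\begin{Lem}\label{lem:excision}
Let $G\colon\cC\to\cT$ be a morphism which is fully faithful on $\cK_Y$ and sends $\cK_Y$ to a set of compact generators of $\cT$. Then $G$ induces an equivalence $\hC_Y\simeq\cT$.
\end{Lem}

\begin{proof}
For $a\in\cK_Y$ we have $\Hom(Ga,Gf_Y)\simeq\Hom(\unit,G(a^\vee\otimes f_Y))=0$. Hence $Gf_Y=0$, and $G$ factors through $\hC_Y$. The induced functor preserves colimits, is fully faithful on compact objects and sends them to compact generators. It is therefore an equivalence.
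\end{proof}

\section{A sheaf of categories on the fine topology}\label{sec:sheaf}

Fix a pair $(\cK,Y)$ and put $\cC=\Ind(\cK)$. We first attach a category to each locally closed constructible subset of the spectrum.

\begin{Def}
A \emph{piece} is a subset $P=U(c)\cap\supp(a)$ of $\Spc(\cK)$, with $a,c\in\cK$. Pieces are quasi-compact and are closed under finite intersections. We set
\[
\cC(P)\coloneqq\cC/\langle c,f_a\rangle\simeq\widehat{\cC(U(c))}_P .
\]
This is the universal stable homotopy theory under $\cC$ in which $c$ vanishes and $a$ is faithful. By Remark~\ref{rem:completion}, its compact objects form $\cK(U(c))_P$, and it is generated by the objects $a\otimes k$ with $k\in\cK$.
\end{Def}

\begin{Lem}\label{lem:pieces}
Let $P=U(c)\cap\supp(a)$.
\begin{enumerate}
\item An object $b\in\cK$ vanishes in $\cC(P)$ if and only if $P\subseteq U(b)$.
\item If $b\in\cK$ and $P\subseteq\supp(b)$, then $b$ is faithful in $\cC(P)$.
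\item For every $x\in\cC(P)^{\dual}$ there is $b\in\cK$ with $f_x=f_b$ in $\cC(P)$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) Since $a$ is faithful, $b$ vanishes if and only if $a\otimes b$ does. The latter lies in $\cK(U(c))_P$, where it is zero exactly when its support $P\cap\supp(b)$ is empty.

(b) We have $\supp(a)\subseteq\supp(b\oplus c)$, so $a$ lies in the thick ideal generated by $b\oplus c$. An object of $\cC(P)$ killed by $b$ is thus killed by $a$, and hence zero.

(c) The object $x\otimes a$ is compact. So $(x\otimes a)\oplus\Sigma(x\otimes a)$ is the image of some $b\in\cK$. As $a$ is faithful, $x$ and $b$ kill the same objects.
\end{proof}

By (a) and (b), the quotient $\cC(P)$ depends only on the set $P$, and an inclusion $P'\subseteq P$ gives a unique morphism $\cC(P)\to\cC(P')$ under $\cC$. The universal properties also show that, for $b\in\cK$,
\begin{equation}\label{eq:restriction}
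\cC(P\cap U(b))\simeq\Mod_{f_b}(\cC(P)),\qquad \cC(P\cap\supp(b))\simeq\cC(P)^\wedge_b .
\end{equation}

\begin{Def}
A subset $V\subseteq Y$ is \emph{fine open} if $V\cap Z$ is open in $Z$ for all $Z\in\cZ(Y)$. This defines the space $Y^{\fine}$. For an arbitrary subset $V\subseteq\Spc(\cK)$ we put
\[
\cO(V)\coloneqq\lim_{P\subseteq V}\cC(P),
\]
where $P$ runs over the pieces contained in $V$. Thus $\cO(P)=\cC(P)$ for a piece $P$.
\end{Def}

\begin{Thm}\label{thm:sheaf}
The presheaf $\cO$ is a sheaf on $Y^{\fine}$. For every quasi-compact open $U\subseteq\Spc(\cK)$ there is an equivalence $\cO(U\cap Y)\simeq\widehat{\cC(U)}_{U\cap Y}$ under $\cC$.
\end{Thm}

\begin{proof}
We use the standard description of sheaves on a spectral space \cite[Section~1.1.4]{SAG}. They are the right Kan extensions of those presheaves on the quasi-compact opens which send $\varnothing$ to the terminal object and binary unions to pullbacks.

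Let $Z\in\cZ(Y)$. The quasi-compact opens of $Z$ are the pieces $Z\cap U(b)$. By \eqref{eq:restriction} and Lemmas~\ref{lem:lattice} and~\ref{lem:fx}, the presheaf $\cC(-)$ on them satisfies the two conditions. If $W\subseteq Z$ is open, its quasi-compact opens form a directed set, and every piece in $W$ lies in one of them. They are therefore cofinal among the pieces in $W$, so the right Kan extension has value $\cO(W)$. Thus $\cO$ is a sheaf on $Z$, and its pushforward $V\mapsto\cO(V\cap Z)$ is a sheaf on $Y^{\fine}$.

By Remark~\ref{rem:balmer}, the poset of pieces in $V\subseteq Y$ is the directed union of the posets of pieces in the sets $V\cap Z$. Hence
\begin{equation}\label{eq:limZ}
\cO(V)\simeq\lim_{Z\in\cZ(Y)}\cO(V\cap Z),
\end{equation}
and $\cO$ is a sheaf, being a limit of sheaves.

Likewise $\cK(U)_{U\cap Y}$ is the directed union of the $\cK(U)_{U\cap Z}$. By Remark~\ref{rem:completion}, the canonical morphism $\widehat{\cC(U)}_{U\cap Y}\to\lim_Z\cC(U\cap Z)$ identifies with
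\[
\Fun^{\mathrm{ex}}\bigl(\cK(U)_{U\cap Y}^{\op},\Sp\bigr)\longrightarrow\lim_Z\Fun^{\mathrm{ex}}\bigl(\cK(U)_{U\cap Z}^{\op},\Sp\bigr),
\]
which is an equivalence.
\end{proof}

\begin{Rem}\label{rem:HN-B}
The restriction of $\cO$ to the opens of the subspace topology is again a sheaf. By Theorem~\ref{thm:sheaf}, the graded endomorphism ring of the unit of $\cO(U(c)\cap Y)$ is $\pi_*\Hom_{\cC}(e_Y,f_c)$. This is the presheaf whose sheafification defines $\Spf(\cK,Y)$ in \cite[Section~5]{HN}. So \cite[Theorem~B]{HN} holds for all pairs.
\end{Rem}

The next definition is the locality condition of \cite{ABCSS}, formulated for topological spaces.

\begin{Def}\label{def:local}
Let $\cat A$ be a sheaf of $2$-rings on a space $S$. For $x\in\cat A(V)$, let $N(x)\subseteq V$ be the largest open set on which $x$ vanishes. Its complement in $V$ is the \emph{support} of $x$. We say that $(S,\cat A)$ is \emph{locally $2$-ringed} if
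\[
N(\unit)=\varnothing\quad\text{and}\quad N(x\otimes y)=N(x)\cup N(y)
\]
for all $V$ and all $x,y\in\cat A(V)$. A morphism $(S',\cat A')\to(S,\cat A)$ consists of a continuous map $g$ and a map of sheaves $g^\#\colon\cat A\to g_*\cat A'$ which is \emph{local}, meaning that $N(g^\#x)=g^{-1}N(x)$ for all sections $x$. The \emph{associated Dirac ringed space} is $S$ with the sheafification of $V\mapsto\pi_*\End_{\cat A(V)}(\unit)$.
\end{Def}

\begin{Lem}\label{lem:null}
Let $V$ be fine open and $x\in\cO(V)^{\dual}$. If $P\subseteq V$ is a piece and $b\in\cK$ satisfies $f_x=f_b$ in $\cC(P)$, then $N(x)\cap P=U(b)\cap P$.
\end{Lem}

\begin{proof}
Let $W$ be the union of the pieces in $V$ on which $x$ vanishes. On a piece $P'\subseteq P$, the object $x$ vanishes if and only if $b$ does, that is, if and only if $P'\subseteq U(b)$. Since pieces are closed under intersection, we get $W\cap P=U(b)\cap P$.

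By Lemma~\ref{lem:pieces}(c), such a formula holds for every piece in $V$. Applied to the quasi-compact opens of each $V\cap Z$, it shows that $W$ is fine open. It also shows that $x$ vanishes on every piece contained in $W$, and so on $W$. Thus $W\subseteq N(x)$. The reverse inclusion holds because every fine open set is a union of pieces.
\end{proof}

\begin{Thm}\label{thm:local}
The space $\Spf^{\fine}(\cK,Y)\coloneqq(Y^{\fine},\cO^{\dual})$ is locally $2$-ringed, and its associated Dirac ringed space has local stalks.
\end{Thm}

\begin{proof}
Both locality conditions can be checked after intersecting with a piece $P$. If $f_x=f_b$ and $f_{x'}=f_{b'}$ in $\cC(P)$, then $f_{x\otimes x'}=f_{b\otimes b'}$ by Lemma~\ref{lem:fx}. So Lemma~\ref{lem:null} reduces the conditions to $U(\unit)=\varnothing$ and $U(b\otimes b')=U(b)\cup U(b')$.

For the second assertion we follow Balmer \cite[Section~4]{Bal10}. The stalk at $y$ is nonzero because $y\notin N(\unit)$. A homogeneous germ $s$ is invertible if and only if $y\in N(\cone(s))$. Suppose that $s$ and $t$ are non-invertible germs of the same degree. Then $z=\cone(s)\otimes\cone(t)$ does not vanish near $y$. Both $s^2$ and $t^2$ act as zero on $z$. Hence $s+t$ acts nilpotently on $z$ and is not invertible.
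\end{proof}

\section{The completion theorem}\label{sec:completion}

Recall that $\hK=(\hC_Y)^{\dual}=\cO(Y)^{\dual}$, that $\varphi\colon\Spc(\hK)\to\Spc(\cK)$ is induced by completion, and that $\hY=\varphi^{-1}(Y)$. We call a pair \emph{complete} if $\cK\to\hK$ is an equivalence.

\begin{Thm}\label{thm:invariance}
The pair $(\hK,\hY)$ is complete. The map $\varphi\colon\hY^{\fine}\to Y^{\fine}$ is a homeomorphism, and completion induces an equivalence between the sheaves $\cO$ of the two pairs. Moreover,
\begin{equation}\label{eq:supports}
\varphi\bigl(U(x)\cap\hY\bigr)=N(x)\qquad\text{for all }x\in\hK.
\end{equation}
\end{Thm}

\begin{proof}
Put $\cT=\hC_Y$ and identify $\cK_Y$ with $\cT^c$. This is a thick ideal of $\hK$ with support $\hY$, so $\cK_Y=\hK_{\hY}$. By Lemma~\ref{lem:excision}, the morphism $\Ind(\hK)\to\cT$ exhibits $\cT$ as the completion of $\Ind(\hK)$ along $\hY$. Hence $(\hK,\hY)$ is complete.

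We recall why $\hY\to Y$ is bijective \cite[Theorem~4.6]{BS}. For a prime $y\in Y$, Theorem~\ref{thm:local} and Lemma~\ref{lem:null} show that $\{x\in\hK\mid y\in N(x)\}$ is a prime lying over $y$. Let $\cat Q$ be any prime over $y$, and choose $a\in\cK_Y$ with $a\notin y$. Then $x\in\cat Q$ if and only if $x\otimes a\in\cat Q$, if and only if the object $x\otimes a$ of $\cK_Y$ belongs to $y$. So $\cat Q$ is unique. This also proves \eqref{eq:supports}.

The members of $\cZ(\hY)$ are the sets $\varphi^{-1}(Z)$ with $Z=\supp(a)\in\cZ(Y)$. For $x\in\hK$, the opens $U(x)$ and $U(x\otimes a)$ have the same intersection with $\varphi^{-1}(Z)$, and $x\otimes a$ comes from $\cK$. Therefore $\varphi^{-1}(Z)\to Z$ is a homeomorphism. It follows that $\varphi$ is a homeomorphism for the fine topologies, and that $P\mapsto\varphi^{-1}(P)$ is a bijection from the pieces in $Y$ to the pieces in $\hY$.

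By Remark~\ref{rem:balmer}, a piece in $Y$ can be written as $P=U(c)\cap\supp(a)$ with $a\in\cK_Y$. As $a$ kills $f_Y$, we have $f_Y\in\langle f_a\rangle$, and so $\cC(P)\simeq\cT/\langle c,f_a\rangle$. The same argument gives $\Ind(\hK)(\varphi^{-1}P)\simeq\cT/\langle c,f_a\rangle$. Hence the unique morphism $\cC(P)\to\Ind(\hK)(\varphi^{-1}P)$ under $\cC$ is an equivalence. Taking limits over $P$ identifies the sheaves.
\end{proof}

The $2$-rings $\cO(V)^{\dual}$ are usually not generated by the image of $\cK$. Nevertheless, functors from them to suitably complete categories are determined on $\cK$. This takes the place of the continuity condition on morphisms of formal schemes.

\begin{Lem}\label{lem:continuity}
Let $Z=\supp(a)\in\cZ(Y)$, and let $V$ be fine open with $V\cap Z=U(c)\cap Z$ for some $c\in\cK$. Let $\cC\to\cD$ be a morphism under which $c$ vanishes and $a$ becomes faithful. Then the space $\Map_{\cK/}(\cO(V)^{\dual},\cD^{\dual})$ of morphisms of $2$-rings under $\cK$ is contractible.
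\end{Lem}

\begin{proof}
Put $\cM=\cO(V)^{\dual}$, and let $\cat J\subseteq\cM$ be the thick ideal generated by $a$. For $z,z'\in\cat J$ we have
\[
\Hom_{\cM}(z,z')\simeq\lim_{P\subseteq V}\Hom_{\cC(P)}(z,z')\simeq\lim_{P\subseteq V}\Hom_{\cC(P\cap Z)}(z,z')
\]
by \eqref{eq:restriction} and Remark~\ref{rem:hom}. The map $P\mapsto P\cap Z$, from pieces in $V$ to pieces in $V\cap Z$, is right adjoint to the inclusion and hence cofinal. The last limit is therefore $\Hom_{\cC(V\cap Z)}(z,z')$, so restriction to $\cC(V\cap Z)$ is fully faithful on $\cat J$.

The image of $\cat J$ consists of compact objects, because $a$ is compact in $\cC(V\cap Z)$. It contains the generators $a\otimes k$ with $k\in\cK$. Lemma~\ref{lem:excision} now gives an equivalence $\Ind(\cM)^\wedge_a\simeq\cC(V\cap Z)$ under $\cC$. Since $a$ is faithful in $\cD$, we obtain
\begin{align*}
\Map_{\cK/}(\cM,\cD^{\dual})&\simeq\Map_{\cC/}(\Ind(\cM),\cD)\\
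&\simeq\Map_{\cC/}(\Ind(\cM)^\wedge_a,\cD)\simeq\Map_{\cC/}(\cC(V\cap Z),\cD).
\end{align*}
The last space is contractible by the universal property of $\cC(V\cap Z)$.
\end{proof}

\begin{Thm}\label{thm:ff}
Let $(\cK,Y)$ and $(\cK',Y')$ be pairs. Passing to global sections, respectively to dualizable objects, identifies both
\[
\Map\bigl(\Spf^{\fine}(\cK',Y'),\Spf^{\fine}(\cK,Y)\bigr)\qquad\text{and}\qquad\Map\bigl(\hC_Y,\hC'_{Y'}\bigr)
\]
with the union of those components of $\Map(\hK,\hK')$ on which the induced map of spectra sends $\hY'$ into $\hY$.
\end{Thm}

\begin{proof}
By Theorem~\ref{thm:invariance} we may assume that both pairs are complete. For $F\colon\cK\to\cK'$ write $\psi=\Spc(F)$.

\emph{Step 1: functors between completions.} By Remark~\ref{rem:quotient}, $\Map(\hC_Y,\hC'_{Y'})$ is the union of the components of $\Map(\cC,\hC'_{Y'})\simeq\Map(\cK,\cK')$ on which $f_Y$ is killed. The image of $f_Y$ in $\cC'$ is $f_{\psi^{-1}(Y)}$. This vanishes in $\hC'_{Y'}$ if and only if it is killed by $\cK'_{Y'}$, that is, if and only if $Y'\subseteq\psi^{-1}(Y)$.

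\emph{Step 2: the underlying map.} Let $(g,g^\#)$ be a morphism of formal spectra with global sections $F$. For $b\in\cK$, locality and Lemma~\ref{lem:null} give $g^{-1}(U(b)\cap Y)=U(Fb)\cap Y'$. Hence $g=\psi|_{Y'}$, and in particular $\psi(Y')\subseteq Y$.

Conversely, fix $F$ with $\psi(Y')\subseteq Y$ and put $g=\psi|_{Y'}$. By compactness of the constructible topology, each $Z'\in\cZ(Y')$ maps into some $Z\in\cZ(Y)$. So $g$ is continuous for the fine topologies. It remains to prove that the space of maps $\cO^{\dual}\to g_*(\cO')^{\dual}$ with global sections $F$ is contractible, and that such a map is local.

\emph{Step 3: the map of sheaves.} Since $\cO(Y)^{\dual}=\cK$, the space in question is the space of maps between presheaves of $2$-rings under $\cK$. By \eqref{eq:limZ}, $g_*\cO'$ is the limit over $Z'\in\cZ(Y')$ of the sheaves
\[
\cG(V)=\cO'\bigl(g^{-1}(V)\cap Z'\bigr).
\]
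It therefore suffices to show that $\Map_{\cK/}(\cO^{\dual},\cG^{\dual})$ is contractible for each $Z'$.

Choose $Z=\supp(a)\in\cZ(Y)$ containing $g(Z')$. Let $\cB$ be the poset of fine opens $V$ for which $V\cap Z$ is quasi-compact. If $V$ is any fine open and $Q\subseteq V\cap Z$ is a quasi-compact open of $Z$, then $Q\cup(V\setminus Z)$ belongs to $\cB$. Hence the members of $\cB$ contained in $V$ form a directed cover of $V$. As $\cG^{\dual}$ is a sheaf, it is right Kan extended from $\cB$. Our mapping space is thus a space of natural transformations on $\cB$, and so it is a limit of the spaces
\[
\Map_{\cK/}\bigl(\cO(V)^{\dual},\cG(W)^{\dual}\bigr),\qquad W\subseteq V\text{ in }\cB.
\]
Write $V\cap Z=U(c)\cap Z$. The set $g^{-1}(W)\cap Z'$ is a piece contained in $U(Fc)\cap\supp(Fa)$. By Lemma~\ref{lem:pieces}, $c$ vanishes and $a$ is faithful in $\cG(W)$. Each of the displayed spaces is then contractible by Lemma~\ref{lem:continuity}.

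\emph{Step 4: locality.} Let $g^\#$ be the resulting map. Keep the notation of Step~3, let $V\in\cB$, and put $P'=g^{-1}(V)\cap Z'$. By the uniqueness in Lemma~\ref{lem:continuity}, the functor $\cO(V)^{\dual}\to\cC'(P')$ induced by $g^\#$ is restriction to $V\cap Z$ followed by the morphism $\cC(V\cap Z)\to\cC'(P')$ under $\cC$. Given $x\in\cO(V)^{\dual}$, choose $b\in\cK$ with $f_x=f_b$ in $\cC(V\cap Z)$. Then $f_{g^\#x}=f_{Fb}$ in $\cC'(P')$, and Lemma~\ref{lem:null} gives
\[
N(g^\#x)\cap P'=U(Fb)\cap P'=g^{-1}(N(x))\cap P'.
\]
Since $Z'$ is arbitrary and $\cB$ is a basis of $Y^{\fine}$, the map $g^\#$ is local.
\end{proof}

Both identifications respect composition, so the proof of Theorem~\ref{thm:A} is complete.

\begin{Rem}
Suppose that $\cT$ is generated by objects which are both compact and dualizable. By Lemma~\ref{lem:excision}, it is the completion of $\Ind(\cT^{\dual})$ along the support of $\cT^c$. Theorem~\ref{thm:ff} therefore embeds all such stable homotopy theories, contravariantly and fully faithfully, into locally $2$-ringed spaces. Dirac ringed spaces would not suffice. For instance, the derived categories of complex representations of all finite groups give the same one-point space with ring $\mathbb C$.
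\end{Rem}

\section{The subspace topology}\label{sec:subspace}

We now return to the Dirac ringed space $\Spf(\cK,Y)$ of \cite{HN}.

\begin{Prop}\label{prop:criterion}
The morphism \eqref{eq:HN} is an isomorphism if and only if the support $Y\setminus N(x)$ of every $x\in\hK$ is closed in the subspace topology of $Y$. If $Y$ is closed, this holds and $\Spf(\cK,Y)$ is locally Dirac ringed.
\end{Prop}

\begin{proof}
The map $\hY\to Y$ is a continuous bijection, and the sets $U(x)\cap\hY$ form a basis of its source. By \eqref{eq:supports}, it is a homeomorphism exactly under the stated condition. On basic opens, the map of presheaves defining \eqref{eq:HN} is induced by $\cC\to\Ind(\hK)$. It is thus obtained by applying $\pi_*\End(\unit)$ to the equivalence of Theorem~\ref{thm:invariance}; see Remark~\ref{rem:HN-B}. So \eqref{eq:HN} is an isomorphism as soon as it is a homeomorphism.

If $Y$ is closed, then $Y\in\cZ(Y)$ and the two topologies agree. The condition then holds, and the stalks are local by Theorem~\ref{thm:local}.
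\end{proof}

\begin{Exa}\label{exa:Z}
Let $\cK=\Perf(\bbZ)$, and let $Y$ be the set of closed points. The members of $\cZ(Y)$ are the finite subsets. So $Y^{\fine}$ is discrete and $\cO(V)=\prod_{p\in V}\Der(\bbZ)^\wedge_p$. Every subset of $Y$ is the support of a retract of the unit, so the subspace $\hY$ of $\Spc(\hK)$ is discrete by \eqref{eq:supports}. The subspace topology on $Y$ is cofinite. The two sides of \eqref{eq:HN} are therefore not homeomorphic.

The stalk of $\Spf(\cK,Y)$ at $p$ is the colimit of the rings $\prod_{q\in V}\bbZ_q$ over the cofinite sets $V$ containing $p$. It has $\bbZ_p$ as a proper direct factor, so it is not local.
\end{Exa}

To generalize this example we use the familiar device of a generic sequence of points.

\begin{Lem}\label{lem:generic}
Let $X$ be a scheme of finite type over $\bbZ$ or over a field, and let $Y\subseteq X$ be a Thomason subset which is not closed. There is an infinite set $S\subseteq Y$ of closed points of $X$ such that $S\cap Z$ is finite for every closed subset $Z$ of $X$ contained in $Y$.
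\end{Lem}

\begin{proof}
Choose an irreducible component $X'$ of $\overline Y$ which is not contained in $Y$, with its reduced structure. Then $Y\cap X'$ is dense in $X'$. Since $X$ is Jacobson and $Y$ is closed under specialization, the set $D$ of closed points in $Y\cap X'$ is also dense. In particular $X'$ is not a point. Every closed $Z\subseteq Y$ meets $X'$ in a proper closed subset. Let $\Spec(B)\subseteq X'$ be a nonempty affine open. It suffices to find distinct points $\mathfrak m_1,\mathfrak m_2,\dots$ of $D\cap\Spec(B)$ such that every nonzero $h\in B$ lies in only finitely many of them.

If $B$ is countable, list its nonzero elements as $h_1,h_2,\dots$, and choose a new point $\mathfrak m_n$ not containing $h_1\cdots h_n$.

Otherwise $B$ is finitely generated over a field, and so is an increasing union of finite-dimensional subspaces $B_d$. Choose a new point $\mathfrak m_n$ which contains none of the finitely many nonzero spaces of the form $B_d\cap\bigcap_{i\in I}\mathfrak m_i$, with $d\le n$ and $I\subseteq\{1,\dots,n-1\}$. This is possible because $D$ is dense and $B$ is a domain. Suppose that $0\ne h\in B_d$ lies in $\mathfrak m_{n_1},\dots,\mathfrak m_{n_r}$, where $d\le n_1<\dots<n_r$. The spaces $B_d\cap\mathfrak m_{n_1}\cap\dots\cap\mathfrak m_{n_k}$ contain $h$, so by construction they decrease strictly with $k$. Hence $r\le\dim B_d$.
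\end{proof}

\begin{Thm}\label{thm:sharp}
Let $(\cK,Y)$ be a pair with $Y$ not closed.
\begin{enumerate}
\item If $\Spc(\cK)$ is homeomorphic to a scheme of finite type over $\bbZ$ or over a field, then \eqref{eq:HN} is not a homeomorphism.
\item If $\cK=\Perf(X)$, with $X$ of finite type over $\bbZ$ or over a countable field, then $\Spf(\cK,Y)$ is not locally Dirac ringed.
\end{enumerate}
\end{Thm}

\begin{proof}
In case (b) we have $\Spc(\cK)\cong X$ by \cite[Corollary~5.6]{Bal05}. So in both cases we may choose $S$ as in Lemma~\ref{lem:generic}.

(a) For $s\in S$ choose $a_s\in\cK$ with support $\{s\}$. Given $S'\subseteq S$, form $x=\bigoplus_{s\in S'}a_s$ in $\hC_Y=\lim_Z\cC(Z)$. In each $\cC(Z)$ only finitely many summands are nonzero. Hence $x$ is dualizable, and its support is $S'$. If all these supports were closed in $Y$, then $S$ would be an infinite discrete subspace of a noetherian space, which is impossible. Now apply \eqref{eq:supports}.

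(b) The assertion is local, by Theorem~\ref{thm:sheaf}. So we may replace $X$ by an affine open $\Spec(R)$ containing infinitely many points of $S$. Next replace $S$ by an infinite subset whose closure is minimal. Every infinite subset of $S$ is then dense in $S$.

Since $R$ is countable and noetherian, $\cZ(Y)$ has a cofinal chain $Z_1\subseteq Z_2\subseteq\cdots$. After passing to a subsequence we can choose $s_n\in S\cap(Z_{n+1}\setminus Z_n)$. Let $I_n$ be the radical ideal of $Z_n$. The endomorphism ring of the unit of $\cC(Z_n)$ is the ordinary completion $R^\wedge_{I_n}$ \cite[Section~7]{HN}. By the Milnor sequence, $\pi_0\End_{\cO(Y)}(\unit)$ surjects onto
\[
\lim_nR^\wedge_{I_n}\cong\lim_nR/I_n^n .
\]
Put $r_1=0$. As $s_n\notin Z_n$, the Chinese remainder theorem provides $r_{n+1}\in R$ which is congruent to $r_n$ modulo $I_n^n$, and whose value at $s_n$ is $0$ for even $n$ and $1$ for odd $n$. Lift the sequence $(r_n)$ to an endomorphism $r$ of the unit of $\cO(Y)$.

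If $s_n\in V$, the base change $\Der(R)\to\Der(\kappa(s_n))$ factors through $\cO(V)\to\cC(\{s_n\})$, and it sends $r$ to the value of $r_{n+1}$ at $s_n$. Every neighborhood $V$ of $s_1$ in the subspace topology contains points $s_n$ with $n$ of either parity. So neither $r$ nor $1-r$ is invertible in the stalk at $s_1$.
\end{proof}

\begin{Rem}
Some hypothesis on $\Spc(\cK)$ is needed in Theorem~\ref{thm:sharp}. Suppose that the spectrum is totally ordered by specialization. A fine closed set $W$ is closed under specialization. So if it misses a point $y\in Y$, it is contained in any $Z\in\cZ(Y)$ with $y\in Z$, and is therefore closed. The two topologies then agree for every $Y$. For a valuation ring of positive dimension without a prime of height one, the complement of the generic point is such a $Y$, and it is not closed.
\end{Rem}

\section{The formal spectrum of a stable homotopy theory}\label{sec:intrinsic}

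In this section $\cT$ is an arbitrary stable homotopy theory. If $A\in\Idem(\cT)$ and $x$ is a dualizable $A$-module, we may form $f_x$ in $\Mod_A(\cT)$ and regard it as an element of $\Idem(\cT)$ below $A$.

\begin{Def}
A sublattice of $\Idem(\cT)$ containing $0$ and $\unit$ is \emph{saturated} if, with each $A$, it contains $f_x$ for all $x\in\Mod_A(\cT)^{\dual}$. Let $\cL(\cT)$ be the smallest saturated sublattice. It is small, since it is produced in countably many steps from small sets.

Let $\Spf(\cT)$ be the spectral space of prime filters of $\cL(\cT)$. We identify its quasi-compact opens with the elements of $\cL(\cT)$. By Lemma~\ref{lem:lattice}, it carries a unique sheaf of stable homotopy theories with $\cO_{\cT}(A)=\Mod_A(\cT)$.
\end{Def}

\begin{Def}
A \emph{local space} is a space $S$ with a sheaf $\cD$ of stable homotopy theories such that $(S,\cD^{\dual})$ is locally $2$-ringed. A morphism $(S',\cD')\to(S,\cD)$ is a continuous map $g$ with a map $g^\#\colon\cD\to g_*\cD'$ which is local on dualizable objects.
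\end{Def}

Let $x\in\cO_{\cT}(A)^{\dual}$. Then $x$ vanishes on $B\le A$ if and only if $B\le f_x$, so $N(x)=f_x$. By Lemma~\ref{lem:fx}, $\Spf(\cT)$ is a local space. Its global sections are $\cT$.

\begin{Thm}\label{thm:adjunction}
For every local space $(S,\cD)$, passage to global sections is an equivalence
\[
\Map\bigl((S,\cD),\Spf(\cT)\bigr)\xrightarrow{\ \sim\ }\Map\bigl(\cT,\cD(S)\bigr).
\]
Consequently $\Spf$ is a fully faithful right adjoint to the global sections functor.
\end{Thm}

\begin{proof}
Fix $F\colon\cT\to\cD(S)$. We show that the fiber over $F$ is contractible. Let $s\in S$ and $A\in\Idem(\cT)$. Call $A$ \emph{full} at $s$ if $F(e_A)$ vanishes near $s$. Call $A$ \emph{thin} at $s$ if, on some neighborhood $V$ of $s$, the object $F(A)$ is killed by some $z\in\cD(V)^{\dual}$ with $s\notin N(z)$. These conditions exclude each other.

We claim that the algebras which are full or thin at $s$ form a saturated sublattice. The algebra $\unit$ is full, and $0$ is thin because $N(\unit)=\varnothing$. Full algebras are closed under meets and under passing to larger algebras. Thin algebras are closed under passing to smaller algebras. They are also closed under joins: if $z$ kills $F(A)$ and $z'$ kills $F(B)$, then $z\otimes z'$ kills $F(A\vee B)$, and $N(z\otimes z')=N(z)\cup N(z')$. So we have a sublattice.

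Now let $x\in\Mod_A(\cT)^{\dual}$. If $A$ is thin, so is $f_x$. If $A$ is full, then $\cT\to\cD(V)$ factors through $\Mod_A(\cT)$ for some neighborhood $V$ of $s$. There $x$ has a dualizable image $x'$, and $f_x$ has image $f_{x'}$. Hence
\begin{equation}\label{eq:dichotomy}
f_x\text{ is full at }s\text{ if }s\in N(x'),\quad\text{and thin at }s\text{ otherwise.}
\end{equation}
This proves the claim.

It follows that the elements of $\cL(\cT)$ which are full at $s$ form a prime filter $g(s)$. The map $g\colon S\to\Spf(\cT)$ is continuous, since $g^{-1}(A)$ is the largest open set on which $F(e_A)$ vanishes. For $B\le A$, the space $\Map_{\cT/}(\Mod_A(\cT),\cD(g^{-1}B))$ is contractible by Remark~\ref{rem:quotient}. Sheaves on $\Spf(\cT)$ are determined on the quasi-compact opens. So the space of maps $g^\#\colon\cO_{\cT}\to g_*\cD$ extending $F$ is contractible. Such a map is local by \eqref{eq:dichotomy}.

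Finally, let $(h,h^\#)$ be any morphism with global sections $F$. The elements $A\in\cL(\cT)$ with $h^{-1}(A)=g^{-1}(A)$ form a sublattice. For such $A$, the functors $h^\#$ and $g^\#$ agree on the quotient $\Mod_A(\cT)$ of $\cT$. Locality then gives $h^{-1}(f_x)=N(h^\#x)=N(g^\#x)=g^{-1}(f_x)$. The sublattice is thus saturated, and $h=g$.
\end{proof}

\begin{Rem}\label{rem:functorial}
A morphism $F\colon\cT\to\cT'$ maps $\cL(\cT)$ into $\cL(\cT')$, because the preimage of $\cL(\cT')$ is saturated. By the proof above, the preimage of $A$ under $\Spf(F)$ is $F(A)$.
\end{Rem}

For a pair $(\cK,Y)$, the local space $(Y^{\fine},\cO)$ has global sections $\hC_Y$. Theorem~\ref{thm:adjunction} gives a morphism $j\colon(Y^{\fine},\cO)\to\Spf(\hC_Y)$.

\begin{Thm}\label{thm:comparison}
Let $(\cK,Y)$ be a pair and $\cT=\hC_Y$.
\begin{enumerate}
\item If $Y$ is closed, then $j$ is an equivalence.
\item In general $j$ is injective, $\cO_{\cT}\simeq j_*\cO$, and the image of $j$ is dense. This image is the union of the supports of the compact objects of $\cT$. It is all of $\Spf(\cT)$ only if $Y$ is closed.
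\item Among the topologies between the subspace topology and the fine topology for which $(Y,\cO)$ is a local space, the one induced by $j$ is the coarsest.
\end{enumerate}
\end{Thm}

\begin{proof}
(a) Here $Y$ is a piece and $\cT=\cC(Y)$. For $b,b'\in\cK$, we have $f_b\le f_{b'}$ in $\cT$ if and only if $b'$ vanishes in $\Mod_{f_b}(\cT)=\cC(Y\cap U(b))$. By Lemma~\ref{lem:pieces}(a), this means $Y\cap U(b)\subseteq U(b')$. So $Y\cap U(b)\mapsto f_b$ embeds the lattice of quasi-compact opens of $Y$ into $\cL(\cT)$. The image is saturated by Lemma~\ref{lem:pieces}(c), and is therefore all of $\cL(\cT)$. Since $j^{-1}(f_b)=Y\cap U(b)$, the map $j$ is a homeomorphism. The sheaves agree by \eqref{eq:restriction}.

(b) The sets $j^{-1}(f_b)=Y\cap U(b)$ separate points, so $j$ is injective. Let $Z=\supp(a)\in\cZ(Y)$. The inclusion $(Z,\cO)\to(Y^{\fine},\cO)$ is local by Lemma~\ref{lem:null}. By (a) and Theorem~\ref{thm:adjunction}, its composite with $j$ is induced by $\cT\to\cC(Z)$. Using Remark~\ref{rem:functorial} and \eqref{eq:limZ}, we obtain for $A\in\cL(\cT)$
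\[
\Mod_A(\cT)\simeq\lim_Z\Mod_{A|_Z}(\cC(Z))\simeq\lim_Z\cO(j^{-1}(A)\cap Z)\simeq\cO(j^{-1}(A)).
\]
Thus $\cO_{\cT}\simeq j_*\cO$. In particular $j^{-1}(A)=\varnothing$ forces $A=0$, so the image is dense.

The map $\cL(\cT)\to\cL(\cC(Z))$ is surjective by the proof of (a). As $\cC(Z)=\cT^\wedge_a$, we have $A|_Z\le B|_Z$ if and only if $e_a\otimes e_B\otimes A=0$, that is, $A\le B\vee f_a$. By Stone duality, $j$ identifies $Z$ with the closed complement of $f_a=N(a)$. This describes the image of $j$. If $j$ is surjective, compactness of the constructible topology gives $\Spf(\cT)=j(Z)$ for some $Z$, and so $Y=Z$.

(c) The induced topology lies between the two given ones, and it has the sets $j^{-1}(A)$ as a basis. By (b), a dualizable section $x$ over $j^{-1}(A)$ is a dualizable $A$-module, and $N(x)=j^{-1}(f_x)$ is open in the induced topology. So vanishing loci are the same as in the fine topology, and we have a local space.

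Conversely, let $\tau$ be an intermediate topology giving a local space, with vanishing loci $N_\tau(x)\subseteq N(x)$. Let $x$ be a dualizable section over a $\tau$-open set $V$, and let $y\in N(x)$. Choose $Z=\supp(a)\in\cZ(Y)$ containing $y$. The set $Z\setminus N(x)$ is closed in $\Spc(\cK)$, so $N(x\otimes a)=V\setminus(Z\setminus N(x))$ is $\tau$-open. Hence $y\in N_\tau(x\otimes a)=N_\tau(x)\cup N_\tau(a)$, which forces $y\in N_\tau(x)$. Thus $N(x)$ is $\tau$-open. The elements $A\in\cL(\cT)$ for which $j^{-1}(A)$ is $\tau$-open therefore form a saturated sublattice, and so they exhaust $\cL(\cT)$.
\end{proof}

\begin{Exa}
Taking $Y=\Spc(\cK)$ shows that $\Spf(\Ind(\cK))$ is the Balmer spectrum of $\cK$. In Example~\ref{exa:Z}, the lattice $\cL(\hC_Y)$ is the power set of the set of primes. So $\Spf(\hC_Y)$ is the Stone--\v Cech compactification of $Y^{\fine}$.
\end{Exa}

\section{Globalizing to formal schemes}\label{sec:global}

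We call a local space \emph{affine} if it is equivalent to some $\Spf(\cT)$. In the absence of compact generation we cannot appeal to Thomason's theorem on extending objects from open subsets. The following proof uses only extension by zero, which suffices because the definition of $\cL(\cT)$ is iterative.

\begin{Thm}\label{thm:affine}
A local space $(S,\cD)$ is affine if and only if $S$ is quasi-compact, quasi-separated, and covered by affine open subspaces.
\end{Thm}

\begin{proof}
Necessity is clear. For the converse, let $V_1,\dots,V_n$ be an affine open cover. Then $S$ is spectral, and $\cT=\cD(S)$ is the limit of the $\cD(V_I)$, where $V_I=\bigcap_{i\in I}V_i$ for $I\neq\varnothing$.

Let $W\subseteq S$ be a quasi-compact open. Each restriction $\cD(V_I)\to\cD(V_I\cap W)$ is extension of scalars along a unique idempotent algebra, and these algebras are compatible as $I$ grows; both facts can be checked inside a single $V_i$. They define $A_W\in\Idem(\cT)$ with $\Mod_{A_W}(\cT)\simeq\cD(W)$. Checking on each $V_i$ again, we see that $W\mapsto A_W$ is an embedding of lattices, and that for $x\in\cD(W)^{\dual}$ the set $N(x)$ is quasi-compact with $f_x=A_{N(x)}$. The image is thus saturated and contains $\cL(\cT)$. It remains to show that every $A_W$ lies in $\cL(\cT)$.

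A \emph{stratum} is a set $W\setminus N(x)$, with $W$ quasi-compact open and $x\in\cD(W)^{\dual}$. Quasi-compact opens are strata, by taking $x=\unit$. Call $E\subseteq S$ \emph{stratified} if there is a chain $\varnothing=E_0\subseteq\dots\subseteq E_m=E$ of subsets closed in $E$ whose successive differences are strata. We note two properties.
\begin{enumerate}[label=(\roman*)]
\item If $E'$ is closed in $E$, and $E'$ and $E\setminus E'$ are stratified, then so is $E$.
\item The intersection of two stratified sets is stratified. For two strata this follows from $N(x\otimes y)=N(x)\cup N(y)$, and the general case follows from (i) by induction.
\end{enumerate}

Consider the quasi-compact opens $W\subseteq V_i$ for which $V_i\setminus W$ is stratified. They include $\varnothing$ and $V_i$. They are closed under unions by (ii), under intersections by (i) and (ii), and under passing from $W$ to $N(x)\subseteq W$ by (i). So they form a saturated sublattice. Since $V_i$ is affine, they are all the quasi-compact opens of $V_i$.

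Now let $W\subseteq S$ be any quasi-compact open, and put $E=S\setminus W$. The closed sets $E\setminus(V_1\cup\dots\cup V_i)$ filter $E$, and their successive differences $V_i\setminus(W\cup V_1\cup\dots\cup V_{i-1})$ are stratified. Hence $E$ is stratified by (i). Choose a chain $(E_k)$ as above, and put $W_k=S\setminus E_k$. These sets are open and constructible, hence quasi-compact.

Write $W_k\setminus W_{k+1}=W'\setminus N(x)$ with $x\in\cD(W')^{\dual}$. The opens $W'\cap W_k$ and $W_{k+1}$ cover $W_k$, and $x$ vanishes on their intersection. So $x$ and $0$ glue to an object $x_k\in\cD(W_k)^{\dual}$ with $N(x_k)=W_{k+1}$. Thus $A_{W_{k+1}}=f_{x_k}$. Starting from $A_{W_0}=\unit$, we conclude that $A_W=A_{W_m}$ belongs to $\cL(\cT)$.
\end{proof}

\begin{Def}
We use formal schemes in the generality of \cite[\S10]{EGA}. Locally they have the form $\Spf(R)$ for an admissible ring $R=\lim_\lambda R/I_\lambda$. Here $I_\lambda$ runs over a fundamental system of ideals of definition, and all the schemes $\Spec(R/I_\lambda)$ have the same underlying space. For a formal scheme $\fX$ we put
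\[
\Dqc(\fX)\coloneqq\lim_{\Spec(B)\to\fX}\Der(B),
\]
the limit being taken over morphisms from ordinary affine schemes.
\end{Def}

\begin{Rem}\label{rem:Dqc}
By Zariski descent, $V\mapsto\Dqc(V)$ is a sheaf on $\fX$. Let $V\subseteq\Spf(R)$ be open, and let $V_\lambda\subseteq\Spec(R/I_\lambda)$ be the corresponding open subschemes. As a functor on affine schemes, $V$ is the directed union of the $V_\lambda$. Hence $\Dqc(V)\simeq\lim_\lambda\Dqc(V_\lambda)$. In particular, the sheaf takes values in stable homotopy theories.
\end{Rem}

\begin{Thm}\label{thm:formal-schemes}
Let $\fX$ be a quasi-compact and quasi-separated formal scheme. There is an equivalence of local spaces
\[
(\fX,\Dqc)\xrightarrow{\ \sim\ }\Spf(\Dqc(\fX)),
\]
under which $\cO_{\fX}$ corresponds to the sheaf of rings associated to $\pi_0\End(\unit)$. If $\fX$ locally has a countable fundamental system of ideals of definition, the associated sheaf of Dirac rings is concentrated in degree zero.
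\end{Thm}

\begin{proof}
Being a local space is a local condition. By Theorem~\ref{thm:affine}, we may therefore assume that $\fX=\Spf(R)$. Put $\cT=\lim_\lambda\Der(R/I_\lambda)$. We use the localization theorem of Thomason--Trobaugh and Neeman \cite{TT,Nee} in the following form: if $x$ is a perfect complex on a quasi-compact and quasi-separated scheme $X$, then the complement $X'$ of its support is quasi-compact, and $\Dqc(X)/\langle x\rangle\simeq\Dqc(X')$.

A quasi-compact open $W\subseteq\fX$ is the complement of the zero locus of finitely many elements of $R$. Their Koszul complex is a dualizable object $k$ of $\cT$. Put $A_W=f_k\in\cL(\cT)$. The modules over its component in $\Der(R/I_\lambda)$ form $\Dqc(W_\lambda)$. So $A_W$ depends only on $W$, the assignment $W\mapsto A_W$ is an embedding of lattices, and $\Mod_{A_W}(\cT)\simeq\Dqc(W)$ by Remark~\ref{rem:Dqc}.

An object $x\in\Dqc(W)^{\dual}$ is a compatible family of perfect complexes on the $W_\lambda$. Supports of perfect complexes commute with pullback, so all members have the same support. Let $W'\subseteq W$ be its complement. Then $f_x=A_{W'}$, as this holds in every component. The $A_W$ thus form a saturated sublattice, which must be $\cL(\cT)$. This proves the equivalence.

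For a basic open $V\subseteq\Spf(R)$, the endomorphism spectrum of the unit of $\Dqc(V)$ is the limit, in spectra, of the discrete rings $\Gamma(V_\lambda,\cO_{V_\lambda})$. Its $\pi_0$ is their ordinary limit $\cO_{\fX}(V)$. In the countable case the limit can be taken over a tower of surjections, and the other homotopy groups vanish.
\end{proof}

\end{document}
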